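\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hO}{\hat{\Omega}}
\newcommand{\hG}{\hat{\Gamma}}

\begin{document}

\title{A short proof that a bubble with surface tension \\ can collapse in a viscous incompressible fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a viscous incompressible fluid with a free surface and surface tension, filling a bounded or an exterior domain in $\R^d$ ($d\ge2$).
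Giga and Gu recently showed that the free surface can touch itself in finite time with bounded curvature, near any prescribed $C^3$ splash domain.
We give a short proof of their theorem.
From the theory of free boundary problems we use only linear maximal regularity in a smooth domain with embedded boundary.
It is carried over to a self-touching domain by two cut-off functions and the maximum principle for the pressure.
A single application of the implicit function theorem then produces the collapsing solutions.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction} \label{SI}

The motion of a viscous incompressible fluid with a capillary free surface is governed by
\begin{equation} \label{ENS}
\begin{aligned}
  \partial_t u+(u\cdot\nabla)u-\dv\bS(u,\varpi)&=0, &\quad \dv u&=0 &&\quad\text{in}\quad\Omega(t),\\
  \bS(u,\varpi)\n&=\sigma\kappa\n, &\quad u\cdot\n&=V &&\quad\text{on}\quad\partial\Omega(t),
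\end{aligned}
\end{equation}
together with
\begin{equation} \label{EIn}
  \Omega(0)=\Omega_0,\quad u|_{t=0}=u_0.
\end{equation}
Here $\bS(u,\varpi)=2\mu\bD(u)-\varpi I$, where $\bD(u)$ is the symmetric part of $\nabla u=(\partial_ju_i)$, and $\mu,\sigma>0$ are constants.
We write $\n$ for the outward unit normal, $V$ for the normal velocity and $\kappa=-\dv_{\partial\Omega(t)}\n$ for the sum of the principal curvatures.
The boundary is always compact.
Thus the fluid is either a drop or the exterior of a bubble.

A splash domain is a domain whose boundary is locally regular but touches itself (Definition~\ref{DSp}).
The first time $T_c$ at which $\partial\Omega(t)$ fails to be embedded is called the collapsing time.
Our purpose is to give a simple proof of the following result of Y.~Giga and Z.~Gu \cite[Theorem~1]{GG}.
Solutions are taken in the maximal $L^p$-$L^q$ regularity class (Section~\ref{SH}), where $p,q\in(1,\infty)$ are any fixed exponents with
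\begin{equation} \label{Epq}
  2/p+d/q<1.
\end{equation}

\begin{thm} \label{TMain}
Let $\Omega\subset\R^d$ ($d\ge2$) be a $C^3$ splash domain with compact boundary, let $P$ be one of its self-intersection points and let $\delta>0$.
There are domains $\Omega_{0,\eta}$ ($0<\eta\le\eta_1$) with smooth embedded compact boundary which have the following properties.
\begin{enumerate}
\item[(i)] As $\eta\downarrow0$, the domains $\Omega_{0,\eta}$ increase and converge in $C^3$ to a splash domain $\Omega_*\subset\Omega$ whose boundary is $\delta$-close in $C^3$ to that of $\Omega$.
\item[(ii)] There is a vector field $u_{0,\eta}\in C^\infty(\bar\Omega_{0,\eta})$ with bounded support and with
\begin{equation} \label{EComp}
  \dv u_{0,\eta}=0\ \text{in}\ \Omega_{0,\eta},\qquad
  \left(\bD(u_{0,\eta})\n\right)_{\tan}=0\ \text{on}\ \partial\Omega_{0,\eta},
\end{equation}
such that the solution of \eqref{ENS}, \eqref{EIn} starting from $(\Omega_{0,\eta},u_{0,\eta})$ has a collapsing time $0<T_c\le C\eta$.
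The domain $\Omega_\eta(T_c)$ is a $C^2$ splash domain, and all its self-intersection points tend to $P$ as $\eta\downarrow0$.
The velocity and the principal curvatures of $\partial\Omega_\eta(t)$ are bounded for $0\le t\le T_c$.
\end{enumerate}
\end{thm}

Here $w_{\tan}=w-(w\cdot\n)\n$.
The overall strategy is well known.
One solves the equations in a form which remains meaningful after the boundary has crossed itself, and one chooses data for which a gap of width $\eta$ closes at a speed independent of $\eta$.
The first idea appears in work of Y.~Giga and K.~Ito \cite{GI} on surface diffusion.
For \eqref{ENS} with $\sigma=0$ the strategy was carried out by D.~Coutand and S.~Shkoller \cite{CS19}.
The real task is to obtain a life span which does not shrink with the gap.

To this end, \cite{GG} enlarges the splash domain to a flat manifold, called a domain with $\delta$-wing, and estimates the Hanzawa transform and its inverse there.
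It then sketches why the whole proof of Y.~Shibata's local well-posedness theorem \cite{Sh}, from the $\mathcal R$-bounded resolvent families to the contraction argument, can be repeated on this manifold.
The initial velocities are obtained from a Stokes problem and Bogovski\u{\i}'s lemma.

Our proof avoids these steps by means of three observations.
First, Shibata's \emph{linear} theorem for embedded boundaries can be used as it stands.
After a small perturbation the domain touches itself only at $P$, and denting either of the two sheets at $P$ gives an embedded boundary.
Any function on the splash domain is the sum of two functions living on the two dented domains.
The only error of this splitting which is not obviously of lower order comes from the pressure, and the maximum principle controls it.
Second, the initial velocity may be as small as we like, since any positive speed closes a sufficiently narrow gap.
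The only datum which is not small is then the curvature of the reference surface, and this is small in $L^p$ over a short time.
So the implicit function theorem applies, with $\eta$ as a parameter.
Third, if we pull back one sheet and push the other, a single explicit velocity field serves for all $\eta$.

Several devices in the proof are borrowed.
The transform of the domain is due to E.-I.~Hanzawa \cite{Han}.
The Piola transform, which keeps the velocity solenoidal, was used for viscous surface waves by J.~T.~Beale \cite{B}.
Deducing short-time existence from the inverse function theorem, by changing the data on a short initial interval, is an argument of R.~S.~Hamilton \cite{Ham}.
Treating the pressure as a lower order term is the usual way to localize Stokes systems; see \cite[Chapter~7]{PS}.
That the transport term in the kinematic condition is harmless for small velocities is pointed out in \cite[Section~1.1]{Sh}.

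Splash singularities were first constructed for water waves by A.~Castro, D.~C\'ordoba, C.~Fefferman, F.~Gancedo and J.~G\'omez-Serrano \cite{CCFGG13}; see \cite{CCFGG12} for the case of surface tension and \cite{CS14} for three dimensions.
The planar viscous problem with $\sigma=0$ was settled in \cite{CCFGG19} by a conformal map and a stability estimate.
Continuous dependence on $\eta$ plays a similar role here.
For the history of well-posedness for \eqref{ENS} we refer to \cite{Sh} and \cite{GG}.

The plan of the paper is the following.
Section~\ref{SD} reduces the theorem to a smooth domain with one self-intersection point.
Section~\ref{SH} fixes the function spaces and the change of variables.
In Section~\ref{SL} we state a local solvability theorem and derive Theorem~\ref{TMain} from it.
Section~\ref{SW} contains the proof of local solvability.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
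\section{Splash domain and its smoothing} \label{SD}

We write $x=(x',x_d)$ and $C_r=\{|x'|<r,\ |x_d|<r\}$.
The following is the local form of the definition in \cite[Section~2]{GG}.

\begin{definition} \label{DSp}
Let $\Omega\subset\R^d$ be a domain with compact boundary.
Assume that every boundary point is the origin of a Euclidean coordinate system in which, for some $r>0$, the set $\Omega\cap C_r$ is given either by
\[
  x_d>f^+(x'),\qquad\text{or by}\qquad x_d>f^+(x')\ \text{ or }\ x_d<f^-(x').
\]
Here $f^\pm$ are $C^k$ functions with $|f^\pm|<r$, $f^-\le f^+$, $f^\pm(0)=0$ and $\nabla f^\pm(0)=0$.
A point of the second kind is a \emph{self-intersection point}.
If there is such a point, $\Omega$ is a $C^k$ \emph{splash domain}.
Otherwise its boundary is \emph{embedded}.
\end{definition}

Let $\hO$ be the closure of $\Omega$ in which each self-intersection point $P$ is counted twice, as $P^+$ on the upper sheet and $P^-$ on the lower one.
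It is a $C^k$ manifold with compact boundary $\hG$.
The natural map $\iota:\hO\to\R^d$ is the identity on $\Omega$.
A function on $\hO$ is called smooth if it is locally the composition of $\iota$ with a $C^\infty$ function.

\begin{lem} \label{LSm}
Let $\Omega$, $P$, $\delta$ be as in Theorem~\ref{TMain}.
There is a $C^\infty$ splash domain $\Omega_*\subset\Omega$ whose only self-intersection point is $P$, and whose boundary is parametrized by a map $\hG\to\R^d$ which is $\delta$-close to $\iota$ in $C^3$.
\end{lem}
\begin{proof}
Cover $\hG$ by patches $O_i=\{x\in C_{r_i}\mid x_d\ge f_i(x')\}\subset\hO$, $1\le i\le m$, each written in its own coordinates, with $O_1$, $O_2$ centered at $P^+$, $P^-$.
Take a smooth partition of unity $\varphi_0,\dots,\varphi_m$ on $\hO$ subordinate to $\Omega,O_1,\dots,O_m$, with $\varphi_1=1$ near $P^+$ and $\varphi_2=1$ near $P^-$.
Then
\[
  \rho=\varphi_0+\sum_{i=1}^m\varphi_i\,\bigl(x_d-f_i(x')\bigr)
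\]
is positive in $\Omega$ and equals $1$ outside a compact set.
On $\hG$ we have $\rho=0$ and $\n\cdot\nabla\rho<0$.

Choose smooth $g_i$, close to $f_i$ in $C^3$, with $g_i>f_i$ everywhere except that $g_1(0)=g_2(0)=0$.
For $i=1,2$ this is done by taking a smooth approximation which vanishes at $0$ together with its gradient, and adding a small multiple of $|x'|^2$.
Replacing $f_i$ by $g_i$ in $\rho$, we get a smooth function $\rho_*$ close to $\rho$ in $C^3$.
It vanishes at $P^\pm$ and is negative on the rest of $\hG$.

Let $N$ be a smooth field pointing into $\Omega$ along $\hG$.
On a thin collar $\{y+sN(y)\mid y\in\hG,\ 0\le s\le s_0\}$ we have $\partial_s\rho>0$, and off the collar $\rho$ has a positive lower bound.
By the implicit function theorem, $\Omega_*=\{\rho_*>0\}$ is obtained from $\hO$ by removing a layer $0\le s\le s_*(y)$, where $s_*\ge0$ is as small as we like in $C^3$ and vanishes only at $P^\pm$.
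In particular $\Omega_*$ is connected.
Near $P$ it is bounded by the graphs of $g_1$ and $g_2$.
The rest of its boundary is a regular level set of $\rho_*$ inside $\Omega$.
\end{proof}

It suffices to prove Theorem~\ref{TMain} with $\Omega_*$ as the limit domain.
\emph{From now on we write $\Omega$ for $\Omega_*$.}
We put $P=0$ and fix $r>0$ so small that the description in Definition~\ref{DSp} holds in $C_{4r}$ with $|f^\pm|<r/2$.
Then $f^-(x')<f^+(x')$ for $x'\neq0$ and $\n(P^\pm)=\mp e_d$.
The two sheets
\[
  O^\pm=\left\{x\in C_{4r}\bigm|\pm\bigl(x_d-f^\pm(x')\bigr)\ge0\right\}
\]
are regarded as disjoint open subsets of $\hO$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hanzawa and Piola transforms} \label{SH}

\subsection{Function spaces and lifting} \label{SSF}

Let $q'=q/(q-1)$.
Let $\hat W_0^{1,q}(\Omega)$ be the space of $\varphi\in W^{1,q}_{\rm loc}(\hO)$ with $\nabla\varphi\in L^q(\Omega)$ and $\varphi|_{\hG}=0$.
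The solenoidal space is
\[
  J_q(\Omega)=\Bigl\{w\in L^q(\Omega)\Bigm|\int_\Omega w\cdot\nabla\varphi=0\ \text{for all}\ \varphi\in\hat W_0^{1,q'}(\Omega)\Bigr\}.
\]
We use the same symbol for spaces of scalars and of vectors.
For $0<T\le1$ we put
\begin{align*}
  X_T&=L^p(0,T;W^{3-1/q,q}(\hG))\cap W^{1,p}(0,T;W^{2-1/q,q}(\hG)),\\
  Y_T&=L^p(0,T;W^{2,q}(\Omega))\cap W^{1,p}(0,T;L^q(\Omega)),\\
  Z_T&=L^p(0,T;W^{1,q}(\Omega)+\hat W_0^{1,q}(\Omega)),\\
  H&=\left\{\omega\in H^{1/2,p}(\R;L^q(\Omega))\cap L^p(\R;W^{1,q}(\Omega))\bigm|\omega=0\ \text{for}\ t<0\right\},
\end{align*}
where $H^{1/2,p}$ is the Bessel potential space.
The spatial norm in $Z_T$ is $\|\nabla\pi\|_{L^q(\Omega)}+\|\pi\|_{L^q(\hG)}$.
The subspaces of functions vanishing at $t=0$ are denoted by ${}_0X_T$ and ${}_0Y_T$.
Such functions are extended to $t\in\R$ evenly about $t=T$ and by zero outside $(0,2T)$.
This at most doubles their norms, so embedding constants for ${}_0X_T$ and ${}_0Y_T$ do not depend on $T$.

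We need three standard facts about these spaces; see e.g.\ \cite{PS}, \cite{SaSh}, \cite{Sh}.
They pass from the half-space and the whole space to $\hO$ by a finite partition of unity.
\begin{enumerate}
\item[(a)] By \eqref{Epq}, $Y_T\subset C([0,T];C_b^1(\hO))\cap C^\alpha([0,T];C_b(\hO))$ for some $\alpha>1/2$.
\item[(b)] For $w\in{}_0Y_T$ we have $\|\nabla w\|_H\le C\|w\|_{Y_T}$ and
\[
  \|w\|_H\le C\|w\|_{L^p(0,T;L^q)}^{1/2}\|w\|_{Y_T}^{1/2}\le CT^{1/2}\|w\|_{Y_T}.
\]
\item[(c)] The trace has a linear right inverse $\Lambda$ which is bounded from $W^{m-1/q,q}(\hG)$ to $W^{m,q}(\Omega)$ for $m=1,2,3$, and whose values are supported in a fixed compact set.
\end{enumerate}
If $h\in X_T$, then $\Lambda h$ and $\nabla\Lambda h$ belong to $Y_T$.
Hence $\Lambda h\in C([0,T];C_b^2(\hO))$ and
\begin{equation} \label{ESup}
  \sup_{0\le t\le T}\left(\|v\|_{C^1_b(\hO)}+\|h\|_{C^2(\hG)}\right)\le C\left(\|v\|_{Y_T}+\|h\|_{X_T}\right)
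\end{equation}
for $v\in{}_0Y_T$ and $h\in{}_0X_T$.

\begin{lem} \label{LAl}
Multiplication is bounded from $Y_T\times W$ to $W$ if $W$ is one of the spaces $Y_T$, $L^p(0,T;L^q)$, $L^p(0,T;W^{1,q})$ and $H$.
In the last case the first factor is continued as a constant in time for $t<0$ and for $t>T$.
\end{lem}
\begin{proof}
Everything follows from (a) and the Leibniz rule, except the bound in $H^{1/2,p}(\R;L^q)$.
The kernel of $(1-\partial_t^2)^{1/4}$ is $O(|t|^{-3/2})$.
By (a), its commutator with $a\in Y_T$ has a kernel bounded by $C\|a\|_{Y_T}\min(1,|t-s|^\alpha)|t-s|^{-3/2}$.
This is an integrable function of $t-s$, so the commutator is bounded on $L^p(\R;L^q)$.
\end{proof}

\subsection{Change of variables} \label{SSH}

Let $\xi$ be a smooth vector field on $\hO$ with compact support.
It will describe the initial domain.
For $\eta\in\R$ and $h\in{}_0X_T$ we define
\begin{equation} \label{EHan}
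  \Xi(t)=\iota+\eta\xi+\Lambda\bigl(h(t)\n\bigr):\hO\to\R^d,\qquad A=\nabla\Xi.
\end{equation}
We look for $\Omega(t)=\Xi(t)(\Omega)$, and for $u$, $\varpi$ in the form
\begin{equation} \label{EPio}
  u\circ\Xi=U:=\frac{Av}{\det A},\qquad \varpi\circ\Xi=\pi.
\end{equation}
If $\det A>0$, then $\Xi(t)$ is locally invertible and \eqref{EPio} defines $u$ and $\varpi$ locally.
As the equations \eqref{ENS} are local, the following definition does not require $\Xi(t)$ to be injective.

\begin{definition} \label{DSol}
A triple $(v,\pi,h)\in Y_T\times Z_T\times{}_0X_T$ is a \emph{solution} on $(0,T)$ if $v(t)\in J_q(\Omega)$, $\det A>0$, and the functions $u$, $\varpi$ given locally by \eqref{EPio} satisfy \eqref{ENS}.
\end{definition}

If $\Xi(t)$ is an embedding, then
\begin{equation} \label{EDiv}
  \int_{\Omega(t)}u\cdot\nabla\varphi=\int_\Omega v\cdot\nabla(\varphi\circ\Xi),
\end{equation}
so $v(t)\in J_q(\Omega)$ is equivalent to $u(t)\in J_q(\Omega(t))$.
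Thus, as long as $\Xi(t)$ is an embedding, we have a strong solution of \eqref{ENS} in the usual maximal regularity class.
The normal of the moving boundary is $\nu=A^{-T}\n/|A^{-T}\n|$ and its normal velocity is $\partial_t\Xi\cdot\nu$.
Hence the kinematic condition reads
\begin{equation} \label{EKin}
  \partial_th=\frac{U\cdot\nu}{\n\cdot\nu}\quad\text{on}\quad\hG.
\end{equation}

\subsection{Injectivity} \label{SSI}

Near $\iota$, injectivity is decided by the sign of one number.

\begin{lem} \label{LGap}
Let $\Xi\in C^2(\hO;\R^d)$ agree with $\iota$ outside a fixed compact set and be sufficiently close to $\iota$ in $C^1$.
Then
\begin{equation} \label{EGr}
  \Xi(O^\pm)\cap\bar C_r=\left\{x\in\bar C_r\bigm|\pm\bigl(x_d-f_\Xi^\pm(x')\bigr)\ge0\right\}
\end{equation}
with $C^2$ functions $f_\Xi^\pm$, and the gap $\gamma(\Xi)=\min_{|x'|\le r}(f_\Xi^+-f_\Xi^-)$ is continuous in $\Xi$.
If $\gamma(\Xi)>0$, then $\Xi$ is an embedding of $\hO$.
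If $\gamma(\Xi)=0$, then $\Xi$ is injective in $\Omega$ and $\Xi(\Omega)$ is a $C^2$ splash domain.
Its self-intersection points tend to $P$ as $\Xi\to\iota$ in $C^1$.
\end{lem}
\begin{proof}
The inverse function theorem, applied to each sheet, gives \eqref{EGr} and the continuity of $\gamma$.
Suppose that $\Xi_k\to\iota$ in $C^1$ and $\Xi_k(y_k)=\Xi_k(\tilde y_k)$ with $y_k\neq\tilde y_k$.
These points stay in a compact set, and every limit $(y,\tilde y)$ of a subsequence satisfies $\iota(y)=\iota(\tilde y)$.
We cannot have $y=\tilde y$, because the Lipschitz constant of $\Xi_k-\iota$ on a patch around $y$ tends to zero.
Hence $\{y,\tilde y\}=\{P^+,P^-\}$.

So for $\Xi$ close to $\iota$, two points with the same image $x$ lie one in $O^+$ and one in $O^-$, and $x$ is close to $P$.
By \eqref{EGr}, such $x$ are exactly the points of $\bar C_r$ with $f_\Xi^+(x')\le x_d\le f_\Xi^-(x')$.
If $\gamma(\Xi)>0$ there are none.
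If $\gamma(\Xi)=0$ there are some, and at each of them the two graphs touch tangentially.
Since $\Xi$ is a proper immersion, the assertions follow.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Local solvability and the existence of collapse} \label{SL}

\subsection{Local solvability}

The next theorem is proved in Section~\ref{SW}.

\begin{thm} \label{TLW}
Let $\xi$ and $v_0$ be smooth vector fields on $\hO$ with disjoint compact supports.
Assume that
\begin{equation} \label{EC0}
  \dv v_0=0\ \text{in}\ \Omega,\qquad \left(\bD(v_0)\n\right)_{\tan}=0\ \text{on}\ \hG.
\end{equation}
Then there are $\tau,\varepsilon,\eta_1>0$ such that for every $\eta\in[0,\eta_1]$ there is a unique solution $(v,\pi,h)$ on $(0,\tau)$ with $v(0)=\varepsilon v_0$.
It depends continuously on $\eta$ in $Y_\tau\times Z_\tau\times X_\tau$.
\end{thm}

\subsection{Construction of initial domains} \label{SSC}

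Take $\beta\in C_c^\infty(C_{2r})$ with $\beta\ge0$ and $\beta=1$ on $\bar C_r$.
Let $\xi^\pm=\pm\beta e_d$ on $O^\pm$ and $\xi^\pm=0$ on the rest of $\hO$.
For small $\eta>0$ we define the \emph{dented domains}
\[
  \Omega_\eta^\pm=(\iota+\eta\xi^\pm)(\Omega).
\]
Thus $\Omega_\eta^\pm$ arises from $\Omega$ when the single function $f^\pm$ is replaced by $f^\pm\pm\eta\beta(x',f^\pm)$.
This removes the only contact, so $\Omega_\eta^\pm$ has a smooth embedded boundary.
As $\eta\downarrow0$ it increases to $\Omega$, and its boundary converges in $C^\infty$.
We choose
\[
  \xi=\xi^-,\qquad\Omega_{0,\eta}=\Omega_\eta^-.
\]
Together with Lemma~\ref{LSm}, this proves Theorem~\ref{TMain}~(i).

\subsection{Construction of initial velocity}

\begin{lem} \label{LIV}
There is a smooth vector field $v_0$ with compact support in $O^+$ which satisfies \eqref{EC0} and $v_0(P^+)=\n(P^+)$.
\end{lem}
\begin{proof}
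Write $a\wedge b=a\otimes b-b\otimes a$ and $(\dv M)_i=\sum_j\partial_jM_{ij}$.
The divergence of a skew-symmetric matrix field is divergence free.
Let $\rho$ be the distance to the graph of $f^+$, which is smooth on a neighborhood of $P^+$ in $O^+$.
Let $\zeta$ be a cut-off function supported in this neighborhood and equal to $1$ near $P^+$.
The field $w=\dv(\zeta x_1\,e_1\wedge e_d)$ equals $-e_d$ near $P^+$.

Extend $a=(\bD(w)\n)_{\tan}$ smoothly from $\hG$, with compact support in the same neighborhood, and put $\tilde w=\dv(\rho^2a\wedge\nabla\rho)$.
On $\hG$ we have $\nabla\rho=-\n$ and $a\cdot\n=0$, so $\tilde w=2\rho a+O(\rho^2)$.
Therefore $\tilde w=0$, $\nabla\tilde w=-2a\otimes\n$ and $\bD(\tilde w)\n=-a$ on $\hG$.
We take $v_0=w+\tilde w$.
\end{proof}

\subsection{Collapse}

\begin{proof}[Proof of Theorem~\ref{TMain}~(ii)]
We apply Theorem~\ref{TLW} to $\xi=\xi^-$ and to $v_0$ from Lemma~\ref{LIV}.
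Let $h_\eta$ and $\Xi_\eta$ belong to the resulting solution.
Since $\Xi_\eta(0)=\iota$ on $O^+$, the initial domain is $\Omega_{0,\eta}$ and the initial velocity is $u_{0,\eta}=\varepsilon v_0$.
It satisfies \eqref{EComp}.

The map $(\eta,t)\mapsto\Xi_\eta(t)-\iota\in C_b^2(\hO)$ is continuous and vanishes at $(0,0)$.
By \eqref{EKin} and (a), $\partial_th_\eta(P^\pm,t)$ is continuous in $(\eta,t)$.
At $t=0$ it equals $\varepsilon$ at $P^+$ and $0$ at $P^-$.
After decreasing $\eta_1$, we thus find $t_1\in(0,\tau)$ such that for $\eta\le\eta_1$ and $t\le t_1$ Lemma~\ref{LGap} applies to $\Xi_\eta(t)$ and
\[
  \partial_th_\eta(P^+,t)+\partial_th_\eta(P^-,t)\ge\varepsilon/2.
\]
We may also assume that $2\eta_1/\varepsilon\le t_1$.

By \eqref{EHan}, the images of $P^+$ and $P^-$ stay on the $x_d$-axis, at the heights $-h_\eta(P^+,t)$ and $-\eta+h_\eta(P^-,t)$.
Consequently
\[
  \gamma(\Xi_\eta(0))=\eta,\qquad
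  \gamma(\Xi_\eta(t))\le\eta-h_\eta(P^+,t)-h_\eta(P^-,t)\le\eta-\varepsilon t/2.
\]
So for $0<\eta\le\eta_1$ the gap has a first zero $T_c\in(0,2\eta/\varepsilon]$.
By Lemma~\ref{LGap}, $\Xi_\eta(t)$ is an embedding for $t<T_c$ and $\Omega_\eta(T_c)$ is a $C^2$ splash domain.
Its self-intersection points tend to $P$, because $\Xi_\eta(T_c)\to\iota$ as $\eta\downarrow0$.
Finally, $v$, $A$, $A^{-1}$ and $\nabla A$ are bounded for $t\le t_1$.
Hence so are $u$ and the principal curvatures.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of local solvability} \label{SW}

\subsection{Transformed problem and its linearization}

Let $B_T$ be the space of tangential parts $\omega_{\tan}$ on $\hG\times(0,T)$ of vector fields $\omega\in H$, with the quotient norm.
Our Banach spaces of unknowns and of data are
\begin{align*}
  \bE_T&=\left\{z=(v,\pi,h)\in{}_0Y_T\times Z_T\times{}_0X_T\bigm| v(t)\in J_q(\Omega)\right\},\\
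  \bF_T&=L^p\bigl(0,T;L^q(\Omega)\times W^{2-1/q,q}(\hG)\times W^{1-1/q,q}(\hG)\bigr)\times B_T.
\end{align*}
We write $\|z\|$ for the norm in $Y_T\times Z_T\times X_T$.
By (b), the operator
\[
  \cL z=\Bigl(\partial_tv-\dv\bS(v,\pi),\ \ \partial_th-v\cdot\n,\ \
  \n\cdot\bS(v,\pi)\n-\sigma\Delta_{\hG}h,\ \ \bigl(2\mu\bD(v)\n\bigr)_{\tan}\Bigr)
\]
is bounded from ${}_0Y_T\times Z_T\times{}_0X_T$ to $\bF_T$.

Let $\xi$ and $v_0$ be as in Theorem~\ref{TLW}, and note that $v_0\in J_q(\Omega)$.
For small $(\varepsilon,\eta,z)\in\R^2\times\bE_T$ we define $\Xi$ and $A$ by \eqref{EHan} and put $U=A(\varepsilon v_0+v)/\det A$.
Let $\nabla^Aw=(\nabla w)A^{-1}$, and let $\dv^A$, $\bD^A$, $\bS^A$ be formed with $\nabla^A$ in place of $\nabla$.
The curvature of the moving boundary is $\kappa^A=-\operatorname{tr}\bigl((\nabla^A\nu)(I-\nu\otimes\nu)\bigr)$.
We define $\cN(\varepsilon,\eta,z)=(\cN_1,\dots,\cN_4)$ by
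\begin{align*}
  \cN_1&=\partial_tU+(\nabla^AU)(U-\partial_t\Xi)-\dv^A\bS^A(U,\pi),\\
  \cN_2&=\partial_th-(U\cdot\nu)/(\n\cdot\nu),\\
  \cN_3&=2\mu\,\nu\cdot\bD^A(U)\nu-\pi-\sigma\kappa^A,\\
  \cN_4&=\bigl(2\mu A^T\bD^A(U)\nu\bigr)_{\tan}.
\end{align*}
The matrix $A$ maps the tangent spaces of $\hG$ onto those of the moving boundary, so $\cN_4=0$ says that the tangential stress vanishes.
The condition $\dv u=0$ holds by the local form of \eqref{EDiv}.
Therefore $(\varepsilon v_0+v,\pi,h)$ is a solution on $(0,\tau)$ if and only if $\cN(\varepsilon,\eta,z)$ vanishes on $(0,\tau)$.

\begin{lem} \label{LN}
For fixed $T$, the map $\cN$ is smooth from a neighborhood of $0$ in $\R^2\times\bE_T$ to $\bF_T$.
If $\kappa$ denotes the curvature of $\hG$, then
\[
  \cN(0)=(0,0,-\sigma\kappa,0),\qquad
  \partial_z\cN(0)z=\cL z-\bigl(0,0,\sigma|\nabla_{\hG}\n|^2h,0\bigr).
\]
\end{lem}
\begin{proof}
Extend $\n$ to a smooth field with compact support.
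Extend $\nu$ and $1/(\n\cdot\nu)$ to $\hO$ as
\[
  \bigl(1+|A^{-T}\n|^2-|\n|^2\bigr)^{-1/2}A^{-T}\n
  \quad\text{and}\quad\bigl(1+\n\cdot(\nu-\n)\bigr)^{-1}.
\]
By (c), $A-I\in Y_T$ and $\partial_t\Xi\in L^p(0,T;L^q)$ are bounded linear functions of $(\eta,h)$.
Since $Y_T$ is a Banach algebra, power series expansions show that $A^{-1}-I$, $U$, $\nu$ and $(U\cdot\nu)/(\n\cdot\nu)$ are smooth functions of $(\varepsilon,\eta,z)$ with values in $Y_T$.
By Lemma~\ref{LAl} and (a), $\nabla^AU$ and $\kappa^A$ are then smooth with values in $L^p(0,T;W^{1,q})\cap L^\infty(\Omega\times(0,T))$.
Using Lemma~\ref{LAl} once more and taking traces, we get the smoothness of $\cN_1$, $\cN_2$, $\cN_3$.

Next, $\cN_4=\omega_{\tan}$, where each component of $\omega$ is a sum of terms $a\,\partial_kU_j$, and $a\in Y_T$ depends smoothly on $(\eta,h)$.
Since $A(0)=I$ near $\spt v_0$, we have $U(0)=\varepsilon v_0$, and $\omega(0)_{\tan}=0$ by \eqref{EC0}.
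So we may replace $\omega$ by $\omega-\omega(0)$, which consists of the terms
\[
  a\,\partial_k(U-\varepsilon v_0)_j+\varepsilon\bigl(a-a(0)\bigr)\partial_k(v_0)_j.
\]
Here $a(0)$ is the value of $a$ for $h=0$.
Thus $U-\varepsilon v_0$ and $a-a(0)$ are smooth functions with values in ${}_0Y_T$.
By (b) and Lemma~\ref{LAl}, $\cN_4$ is smooth with values in $B_T$.

Apart from $\partial_th$ and $\sigma\kappa^A$, every term of $\cN$ contains $U$ or $\pi$, and both vanish at the origin.
To linearize these terms we may therefore put $\Xi=\iota$.
The linearization of $\kappa^A$ is the classical first variation $\Delta_{\hG}h+|\nabla_{\hG}\n|^2h$; see \cite[Chapter~2]{PS}.
\end{proof}

\subsection{Linear problem for an embedded boundary}

In this subsection $G$ is a bounded or an exterior domain with smooth \emph{embedded} boundary, and all spaces and operators are taken over $G$.
We quote two known results.
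The first is the unique solvability of the weak Dirichlet problem for every exponent in $(1,\infty)$; see \cite[Theorem~7.4.3]{PS} and \cite{Sh18}.
It states that $L^q(G)=J_q(G)\oplus\nabla\hat W_0^{1,q}(G)$, with a bounded projection $Q$ onto the second summand.
The second is \cite[Corollary~4.6]{Sh}, whose hypothesis on the weak Dirichlet problem is thus fulfilled.
We need it only with zero initial data and without transport or lower order terms.

\begin{thm}[\cite{Sh}] \label{TSh}
Let $0<T\le1$, $f\in L^p(0,T;L^q(G))$, $\theta\in L^p(0,T;W^{2-1/q,q}(\partial G))$ and $\omega\in H$.
Let $g\in W^{1,p}(\R;L^q(G))$ vanish for $t<0$ and satisfy $\dv g\in H$.
Then the problem
\begin{equation} \label{ESt}
\begin{aligned}
  \partial_tv-\dv\bS(v,\pi)&=f, &\quad v-g&\in J_q(G) &&\quad\text{in}\quad G,\\
  \partial_th-v\cdot\n&=\theta, &\quad \bS(v,\pi)\n-\sigma(\Delta_{\partial G}h)\n&=\omega &&\quad\text{on}\quad\partial G
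\end{aligned}
\end{equation}
has a unique solution $(v,\pi,h)\in{}_0Y_T\times Z_T\times{}_0X_T$.
With $C$ independent of $T$,
\begin{align*}
  \|v\|_{Y_T}+\|h\|_{X_T}\le C\bigl(&\|f\|_{L^p(0,T;L^q)}+\|\theta\|_{L^p(0,T;W^{2-1/q,q})}\\
  &+\|\partial_tg\|_{L^p(\R;L^q)}+\|\dv g\|_H+\|\omega\|_H\bigr).
\end{align*}
\end{thm}

The condition $v-g\in J_q(G)$ is the precise meaning of $\dv v=\dv g$.
We have dropped the weights $e^{-\gamma t}$ of \cite{Sh}, as we may because the data vanish for $t<0$.

\begin{cor} \label{CSh}
Over $G$, the operator $\cL:\bE_T\to\bF_T$ is bijective.
Every $z=(v,\pi,h)\in{}_0Y_T\times Z_T\times{}_0X_T$, solenoidal or not, satisfies
\begin{equation} \label{EEm}
  \|z\|\le C\left(\|\cL z\|_{\bF_T}+\|\dv v\|_H+\bigl\|[\partial_tv]\bigr\|_{L^p(0,T)}\right)
\end{equation}
with $C$ independent of $T\le1$, where
\[
  [w]=\sup\Bigl\{\int_Gw\cdot\nabla\varphi\Bigm|\varphi\in\hat W_0^{1,q'}(G),\ \|\nabla\varphi\|_{L^{q'}}\le1\Bigr\}.
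\]
\end{cor}
\begin{proof}
Given $(f,\theta,b,\omega_{\tan})\in\bF_T$ with $\omega\in H$, put $\pi_1=\Lambda(b-\omega\cdot\n)$.
Then $\cL z=(f,\theta,b,\omega_{\tan})$ if and only if $(v,\pi+\pi_1,h)$ solves \eqref{ESt} with $g=Qv$ and with $f+\nabla\pi_1$ in place of $f$.
The case $g=0$ of Theorem~\ref{TSh} gives bijectivity.
By the Hahn--Banach theorem $[w]$ is the distance from $w$ to $J_q(G)$, so $\|Qw\|_{L^q}\le C[w]$.
Since $\dv Qv=\dv v$, Theorem~\ref{TSh} bounds $v$ and $h$ as claimed.
The first and third components of $\cL z$ then bound $\nabla\pi$ and $\pi|_{\partial G}$.
\end{proof}

\subsection{Linear problem in the splash domain}

We return to $\Omega$ and begin with the pressure.

\begin{lem} \label{LPr}
Let $(v,\pi,h)\in\bE_T$ and $f=\partial_tv-\dv\bS(v,\pi)$.
For each compact set $K\subset\hO$ and almost every $t$,
\[
  \|\pi\|_{L^\infty(K)}\le\|\pi\|_{L^\infty(\hG)}+C_K\|f\|_{L^q(\Omega)}.
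\]
\end{lem}
\begin{proof}
Extend $f$ by zero and take its Helmholtz decomposition $f=f_0+\nabla\pi_0$ in $L^q(\R^d)$, with $\dv f_0=0$ and $\pi_0(0)=0$.
Since $q>d$, Morrey's inequality gives $|\pi_0(x)|\le C|x|^{1-d/q}\|f\|_{L^q}$.
The function $\psi=\pi-\pi_0$ is continuous on $\hO$.
It is harmonic in $\Omega$, because
\[
  \nabla\psi=f_0-\partial_tv+\mu\Delta v.
\]
It remains to show that $\sup|\psi|\le\max_{\hG}|\psi|$.
For bounded $\Omega$ this is the maximum principle.

Let $\Omega$ be an exterior domain.
As $\nabla\psi\in L^q$, we have $\psi=o(|x|)$ at infinity.
Expanding in spherical harmonics outside a ball, we get $\psi=c+c'E+\psi_1$, where $E$ is the fundamental solution of $\Delta$, and $\psi_1$ tends to zero and has zero spherical means.
Let $\varphi$ be smooth and radial, zero on a large ball and equal to $1$ near infinity.
Then
\[
  c'=\int\nabla\psi\cdot\nabla\varphi
  =\int f_0\cdot\nabla(\varphi-1)-\int\partial_tv\cdot\nabla\varphi+\mu\int v\cdot\nabla\Delta\varphi=0,
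\]
since $v$ and $\partial_tv$ belong to $J_q(\Omega)$.
If $\sup\psi>\max_{\hG}\psi$, the strong maximum principle forces $\psi<\sup\psi=c$ everywhere.
This is impossible, since $\psi$ has mean $c$ on large spheres.
The same applies to $-\psi$.
\end{proof}

The next proposition is the heart of the proof.

\begin{prop} \label{PLin}
There are $T_0,C_0>0$ such that over $\Omega$ the operator $\cL:\bE_T\to\bF_T$ is invertible with $\|\cL^{-1}\|\le C_0$ for all $T\le T_0$.
\end{prop}
\begin{proof}
\emph{A priori estimate.}
Fix a small $\eta_0>0$.
Let $\chi^-$ be a smooth function with compact support in $O^-$ which equals $1$ on $O^-\cap C_{3r}$, and let $\chi^+=1-\chi^-$.
Let $(\chi,G)$ be one of the pairs $(\chi^+,\Omega_{\eta_0}^-)$ and $(\chi^-,\Omega_{\eta_0}^+)$ formed with the domains of Section~\ref{SSC}.
In both cases $\chi$ vanishes near the dent.
So for $z\in\bE_T$ we may regard $\chi z$ as a triple over $G$ and apply \eqref{EEm} to it.

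Write $\cL z=(f,\theta,b,\omega_{\tan})$, $K=\spt\nabla\chi$ and $R=\mu(v\otimes\nabla\chi+\nabla\chi\otimes v)$.
Then $\dv(\chi v)=v\cdot\nabla\chi$, and $\cL(\chi z)-\chi\cL z$ equals
\[
  \Bigl(-\bS(v,\pi)\nabla\chi-\dv R,\ \ 0,\ \
  \n\cdot R\n-\sigma\bigl(2\nabla_{\hG}\chi\cdot\nabla_{\hG}h+h\Delta_{\hG}\chi\bigr),\ \ (R\n)_{\tan}\Bigr).
\]
If $\varphi\in\hat W_0^{1,q'}(G)$, then $\chi\varphi\in\hat W_0^{1,q'}(\Omega)$.
Since $\partial_tv\in J_q(\Omega)$, it follows that
\[
  \int_G\chi\,\partial_tv\cdot\nabla\varphi
  =-\int_G\partial_tv\cdot\varphi\nabla\chi
  =\int_G\bigl(\bS(v,\pi):\nabla(\varphi\nabla\chi)-f\cdot\varphi\nabla\chi\bigr).
\]
As $K$ is compact, Poincar\'e's inequality yields
\[
  [\partial_t(\chi v)]\le C\left(\|f\|_{L^q(\Omega)}+\|\bS(v,\pi)\|_{L^q(K)}\right).
\]
Adding the estimates \eqref{EEm} for $\chi^+z$ and $\chi^-z$, we obtain
\[
  \|z\|\le C\left(\|\cL z\|_{\bF_T}+\|v\|_H+\|h\|_{L^p(0,T;C^2(\hG))}+\|\pi\|_{L^p(0,T;L^\infty(K))}\right).
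\]
On $\hG$ we have $\pi=2\mu\,\n\cdot\bD(v)\n-\sigma\Delta_{\hG}h-b$, and $W^{1-1/q,q}(\hG)\subset L^\infty(\hG)$.
By Lemma~\ref{LPr} and \eqref{ESup}, the last two terms are therefore at most $C\|\cL z\|_{\bF_T}+CT^{1/p}\|z\|$.
By (b), $\|v\|_H\le CT^{1/2}\|z\|$.
No constant depends on $T$.
For $T\le T_0$ with $T_0$ small we conclude that
\begin{equation} \label{EAp}
  \|z\|\le C_0\|\cL z\|_{\bF_T}.
\end{equation}

\emph{Surjectivity.}
Fix $T\le T_0$.
We pull back the operator $\cL$ over $\Omega_\eta^-$ by the smooth diffeomorphism $\iota+\eta\xi^-$.
Scalars are transformed by composition and vector fields by the Piola transform \eqref{EPio}.
The latter preserves tangential fields and, by \eqref{EDiv}, the solenoidal space.
We obtain operators $\cL_\eta:\bE_T\to\bF_T$ over $\Omega$, which are invertible for small $\eta>0$ by Corollary~\ref{CSh}.
Their coefficients are smooth in $\eta$ and in space, independent of $t$, and independent of $\eta$ outside a compact set.
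Hence $\cL_\eta\to\cL$ in operator norm as $\eta\to0$.
Choose $\eta$ with $\|\cL_\eta-\cL\|\le1/(4C_0)$.
Then \eqref{EAp} gives $\|\cL_\eta^{-1}\|\le2C_0$, and $\cL$ is invertible by the Neumann series.
\end{proof}

\subsection{Solution of the nonlinear problem}

\begin{proof}[Proof of Theorem~\ref{TLW}]
Let $\cL'=\partial_z\cN(0)$.
By Lemma~\ref{LN} and $h(0)=0$, the operator $\cL'-\cL$ has norm $O(T)$.
By Proposition~\ref{PLin} we can fix $T$ such that $\cL':\bE_s\to\bF_s$ is invertible for all $s\le T$, with an inverse of norm at most $2C_0$.

By the implicit function theorem, the equation $\cN(\varepsilon,\eta,z)=F$ has a solution $z\in\bE_T$ for all $(\varepsilon,\eta,F)$ near $(0,0,\cN(0))$.
It depends continuously on these parameters and vanishes at $(0,0,\cN(0))$.
We take
\[
  F=\bigl(0,\,0,\,-\sigma\kappa\,\mathbf 1_{(\tau,T)}(t),\,0\bigr).
\]
Since $\|F-\cN(0)\|_{\bF_T}\le C\tau^{1/p}$, this choice is admissible for small $\tau>0$.
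We fix such a $\tau$ and small $\varepsilon,\eta_1>0$.
As $F$ vanishes on $(0,\tau)$, the triple $(\varepsilon v_0+v,\pi,h)$ is a solution on $(0,\tau)$ for each $\eta\in[0,\eta_1]$, and it is continuous in $\eta$.

For uniqueness we take $\tau$, $\varepsilon$, $\eta_1$ so small that $\|\partial_z\cN-\cL'\|\le1/(8C_0)$ near $(\varepsilon,\eta,z)$.
Let $\tilde z\in\bE_{\tau'}$, $\tau'\le\tau$, correspond to another solution, and suppose that $\tilde z=z$ up to a time $t_0\in[0,\tau')$.
For $s>t_0$ close to $t_0$, the difference $w=\tilde z-z$ is small in $\bE_s$.
Extend $w|_{(0,s)}$ evenly about $s$ and then by zero, so that $\|w\|_{\bE_T}\le2\|w\|_{\bE_s}$.
Both $\cN(\varepsilon,\eta,z+w)$ and $\cN(\varepsilon,\eta,z)$ vanish on $(0,s)$.
Hence
\[
  \|w\|_{\bE_s}\le2C_0\left\|\cL'w-\cN(\varepsilon,\eta,z+w)+\cN(\varepsilon,\eta,z)\right\|_{\bF_T}
  \le\tfrac14\|w\|_{\bE_T}\le\tfrac12\|w\|_{\bE_s}.
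\]
So the two solutions agree beyond $t_0$, and therefore on all of $(0,\tau')$.
This completes the proof of Theorem~\ref{TLW}, and with it that of Theorem~\ref{TMain}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{B}
J.~T.~Beale, Large-time regularity of viscous surface waves.
\emph{Arch. Rational Mech. Anal.} 84 (1984), 307--352.

\bibitem{CCFGG12}
A.~Castro, D.~C\'ordoba, C.~Fefferman, F.~Gancedo and J.~G\'omez-Serrano, Finite time singularities for water waves with surface tension.
\emph{J. Math. Phys.} 53 (2012), 115622.

\bibitem{CCFGG13}
A.~Castro, D.~C\'ordoba, C.~Fefferman, F.~Gancedo and J.~G\'omez-Serrano, Finite time singularities for the free boundary incompressible Euler equations.
\emph{Ann. of Math.} 178 (2013), 1061--1134.

\bibitem{CCFGG19}
A.~Castro, D.~C\'ordoba, C.~Fefferman, F.~Gancedo and J.~G\'omez-Serrano, Splash singularities for the free boundary Navier-Stokes equations.
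\emph{Ann. PDE} 5 (2019), Paper No.~12.

\bibitem{CS14}
D.~Coutand and S.~Shkoller, On the finite-time splash and splat singularities for the 3-D free-surface Euler equations.
\emph{Comm. Math. Phys.} 325 (2014), 143--183.

\bibitem{CS19}
D.~Coutand and S.~Shkoller, On the splash singularity for the free-surface of a Navier-Stokes fluid.
\emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 36 (2019), 475--503.

\bibitem{GG}
Y.~Giga and Z.~Gu, On existence of a collapsed bubble with surface tension in viscous incompressible fluid.
arXiv:2606.31266 (2026).

\bibitem{GI}
Y.~Giga and K.~Ito, On pinching of curves moved by surface diffusion.
\emph{Commun. Appl. Anal.} 2 (1998), 393--405.

\bibitem{Ham}
R.~S.~Hamilton, \emph{Harmonic Maps of Manifolds with Boundary}.
Lecture Notes in Math. 471, Springer, 1975.

\bibitem{Han}
E.-I.~Hanzawa, Classical solutions of the Stefan problem.
\emph{T\^ohoku Math. J.} 33 (1981), 297--335.

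\bibitem{PS}
J.~Pr\"uss and G.~Simonett, \emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations}.
Monographs in Mathematics 105, Birkh\"auser, 2016.

\bibitem{SaSh}
H.~Saito and Y.~Shibata, Global solvability for viscous free surface flows of infinite depth in three and higher dimensions.
arXiv:2311.10981 (2023).

\bibitem{Sh18}
Y.~Shibata, On the local wellposedness of free boundary problem for the Navier-Stokes equations in an exterior domain.
\emph{Commun. Pure Appl. Anal.} 17 (2018), 1681--1721.

\bibitem{Sh}
Y.~Shibata, $\mathcal R$ boundedness, maximal regularity and free boundary problems for the Navier Stokes equations.
In: \emph{Mathematical Analysis of the Navier-Stokes Equations}, Lecture Notes in Math. 2254, Springer, 2020, 193--462; arXiv:1905.12900.

\end{thebibliography}

\end{document}
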